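# Magnetic Impurities in a Two-Dimensional Rashba Superfluid: Exact Number of Bound States and Density of States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical magnetic point impurities of arbitrary strength are studied in a two-dimensional s-wave superfluid with arbitrary Rashba coupling. Whenever the gas has a Fermi surface, we prove that $N$ impurities bind exactly $N$ levels, for all positions and orientations. At finite concentration we control the complete multiple-scattering expansion and prove that the self-consistent t-matrix equations give the exact limiting density of states. This holds in the BCS limit and throughout the BCS-BEC crossover at strong spin-orbit coupling. For fully polarized impurities in the BCS limit, spin-orbit coupling raises the concentration at which the gap closes by a factor that always exceeds four and diverges for weak impurities. The doubling of bound states and the linear density of states predicted earlier for this model do not occur.

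## I. Introduction

A magnetic impurity in an s-wave superconductor traps a Yu-Shiba-Rusinov level inside the gap [1–3]. At finite concentration these levels form a band, and eventually the gap closes [2,4]. Cold Fermi gases are a natural setting for this physics, since a scatterer that distinguishes the two pseudospins acts as a classical magnetic impurity [5] and spin-orbit coupling can be produced with light [6].

Yan, Yang, Sun and Wan [7] treated a two-dimensional gas with weak Rashba coupling. They predicted two levels per impurity. In the Born approximation they also found that spin-orbit coupling lowers the gap and adds a term linear in energy to the gapless density of states.

Later work gives a different picture. Kim *et al.* [8] solved one and two impurities with the dispersion linearized at the Fermi surface. There a point impurity has one level, and further levels come from higher partial waves. Zhang [9] related the number of levels of one multiorbital impurity to the rank of an averaged band projector, in the flat-band and weak-pairing limits and without Rashba coupling.

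At finite concentration the standard tool is Shiba's self-consistent t-matrix approximation [2], which omits crossed diagrams. It has been applied to polarized impurities without spin-orbit coupling [10,11] and to the normal Rashba gas [12]. Galstyan and Raikh [13] noticed that crossed diagrams are also small at the bottom of the Rashba band. Estimates of individual diagrams, however, do not bound the remainder of the expansion.

Here we determine the number of bound states of any finite cluster without using a small parameter. We then prove that the self-consistent t-matrix equations are asymptotically exact, remainder included. This covers the BCS-BEC crossover, where quasiclassical theory does not apply. As in Ref. [7], the order parameter is uniform and given.

Section II treats a finite number of impurities and Sec. III a finite concentration. Section IV concludes. The proofs are completed in the Appendix.

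## II. Model of N Impurities

We set $\hbar=m=1$, restrict momenta to $k<\Lambda$, and write $\int_k=\int d^2k/(2\pi)^2$. In the Nambu basis $(c_{k\uparrow},c_{k\downarrow},c^\dagger_{-k\downarrow},-c^\dagger_{-k\uparrow})$ the Bogoliubov-de Gennes operator is

$$
H=H_0+BVB^\dagger,\qquad H_0=h\tau_z+\Delta\tau_x,\qquad V=\bigoplus_{i=1}^N\left(U_i\tau_z+J_i\,\mathbf s_i\cdot\boldsymbol\sigma\right), \tag{1}
$$

$$
h=\tfrac12k^2-\mu+\alpha k(\sigma_x\cos\varphi-\sigma_y\sin\varphi),\qquad (Bc)(\mathbf k)=\sum_i e^{-i\mathbf k\cdot\mathbf x_i}c_i . \tag{2}
$$

The Pauli matrices $\tau$ and $\sigma$ act on particle-hole and spin indices, $c_i\in\mathbb C^4$, $\Delta>0$ and $\alpha\ge0$. Impurity $i$ sits at $\mathbf x_i$ and points along the unit vector $\mathbf s_i$. The model of Ref. [7] has $U_i=0$ and $\mathbf s_i=\pm\hat{\mathbf z}$.

The helicity bands are $\xi_\pm=k^2/2\pm\alpha k-\mu$. For $\mu>-\alpha^2/2$ there are Fermi circles of radii $v+\alpha$ and $|v-\alpha|$, where $v=\sqrt{2\mu+\alpha^2}$ is the Fermi velocity. We take $\Lambda>v+\alpha$. The normal density of states per spin is

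$$
\rho=\frac{\max(v,\alpha)}{2\pi v}. \tag{3}
$$

**Theorem 1.** *Let $\mu>-\alpha^2/2$, let the $\mathbf x_i$ be distinct, and let all $J_i\neq0$. Then $H$ has exactly $2N$ eigenvalues in $(-\Delta,\Delta)$, counted with multiplicity. They form $N$ pairs $\pm E$, that is, $N$ quasiparticle levels.*

The starting point is to square $H$, a device familiar from discussions of Anderson's theorem (compare Ref. [14]). With $D=H|_{\Delta=0}$,

$$
H^2-\Delta^2=D^2+2\Delta BSB^\dagger,\qquad S=\bigoplus_iJ_i(\mathbf s_i\cdot\boldsymbol\sigma)\tau_x . \tag{4}
$$

Subgap states of $H$ are the negative-energy states of this operator. Since $D^2\ge0$ and $S$ has $2N$ negative eigenvalues, there are at most $2N$ of them. Appendix A constructs $2N$ trial states that attain this bound. Thus spin-orbit coupling never adds a level, and hybridization never pushes one into the continuum.

For one impurity the energy follows from the local Green's function. Angular integration removes all spin structure:

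$$
g_0(z)=\int_k(z-H_0)^{-1}=-X\tau_z-Y(q+f\tau_x). \tag{5}
$$

Here $q=z/\kappa$, $f=\Delta/\kappa$ and $\kappa=\sqrt{\Delta^2-z^2}$. For $\kappa>0$, partial fractions give the real functions $X$ and $Y$:

$$
X(\kappa)+iY(\kappa)=\frac12\sum_{s=\pm}\int_k\frac1{\xi_s-i\kappa}
=\frac1{4\pi}\sum_{s,s'=\pm}\Big(1+\frac{ss'\alpha}{v_\kappa}\Big)\ln\Big(1+\frac{\Lambda}{s\alpha+s'v_\kappa}\Big), \tag{6}
$$

with $v_\kappa=\sqrt{2\mu+\alpha^2+2i\kappa}$.

Take any $g$ of the form (5) with $f^2=1+q^2$. In the sectors $\mathbf s\cdot\boldsymbol\sigma=\pm1$, the t-matrix $(1-Vg)^{-1}V$ is

$$
T_\pm=\frac{U\tau_z\pm J+(J^2-U^2)(Yq-Yf\tau_x-X\tau_z)}{\pm2JY(q\mp b)},\qquad
b=\frac{(J^2-U^2)(X^2+Y^2)-1-2UX}{2JY}. \tag{7}
$$

The denominator is $\det(1-Vg)$ in that sector. The level $E_0\ge0$ is therefore the unique solution of

$$
E_0=\frac{\Delta|b(\kappa)|}{\sqrt{1+b(\kappa)^2}},\qquad \kappa=\sqrt{\Delta^2-E_0^2}, \tag{8}
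$$

for any orientation. As $\kappa\to0$, $Y\to\pi\rho$ and $X$ tends to a finite value $X_0$. In Eq. (7) of Ref. [7] the coefficient corresponding to $X$ diverges as $\alpha^2/\kappa$. That spurious singularity produces the second level found there.

## III. Impurities of Concentration n

Now put $N$ impurities with common $U$ and $J\ne0$ on a torus of side $L$, with $N/L^2\to n$. Their positions are independent and uniform. Their axes are independent of each other and of the positions, with a common distribution whose average is denoted $\langle\cdot\rangle$. The density of states and its Stieltjes transform are

$$
\mathcal N(E)=\frac{\mathbb E\,\mathrm{Tr}\,\delta(E-H)}{4L^2},\qquad
M(z)=\int\frac{\mathcal N(E)\,dE}{E-z}, \tag{9}
$$

where $\mathbb E$ is the disorder average. We first let $L\to\infty$, along any convergent subsequence. We then let $\Delta\to0$ at fixed $\alpha$ and $\Lambda$ in one of two ways.

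**(A) BCS limit.** The quantities $\mu>-\alpha^2/2$, $U$, $J$ and $n/\Delta$ are fixed.

**(B) Crossover at strong spin-orbit coupling.** Here $0<\alpha<\Lambda$, and the ratios $(\mu+\alpha^2/2)/\Delta$, $U/\sqrt\Delta$, $J/\sqrt\Delta$ and $n/\sqrt\Delta$ are fixed. The first ratio is any real number, positive on the BCS side and negative on the BEC side.

In both cases the self-energy is of order $\Delta$, so the disorder is not a small perturbation of the spectrum. The self-consistent t-matrix equations are

$$
\Sigma=n\big\langle(1-Vg)^{-1}V\big\rangle,\qquad g=\int_k(z-H_0-\Sigma)^{-1}, \tag{10}
$$

where $V$ now denotes a single block.

**Theorem 2.** *Consider either limit and any distribution of axes. For $z=i\eta$, with $\eta/\Delta$ fixed and sufficiently large, Eq. (10) has a unique solution with $\|\Sigma\|\le\eta/16$, and*

$$
M(z)=-\tfrac14\mathrm{tr}\,g+o\big(Y(\Delta)\big). \tag{11}
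$$

*The function $M(\Delta w)/Y(\Delta)$ converges for all $\mathrm{Im}\,w>0$ to the analytic continuation of the limit of these values. The rescaled density of states $\mathcal N(\Delta w)/Y(\Delta)$ converges when integrated against any continuous function of compact support.*

The proof is in Appendix B. No condition is placed on the impurity strength.

Suppose next that $\alpha>0$ and that $\langle\mathbf s\rangle$ is zero or perpendicular to the plane. Appendix C shows that in the limit $g$ keeps the form (5), with $q=\tilde z/\tilde\kappa$, $f=\tilde\Delta/\tilde\kappa$ and $\tilde\kappa=(\tilde\Delta^2-\tilde z^2)^{1/2}$. The renormalized parameters satisfy

$$
(z-\tilde z)+(\tilde\Delta-\Delta)\tau_x+(\mu-\tilde\mu)\tau_z=\frac n2(T_++T_-),\qquad M=Yq. \tag{12}
$$

The system is closed by

$$
\text{(A)}\quad X=X_0,\ \ Y=\pi\rho;\qquad\qquad
\text{(B)}\quad X\pm iY=\frac{\alpha}{2\sqrt{-2\tilde\mu-\alpha^2\mp2i\tilde\kappa}}. \tag{13}
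$$

The roots have positive real part for the values of $z$ in Theorem 2. Equations (7), (12) and (13) are algebraic and determine the limiting density of states across the whole crossover.

The polarization $\langle s_z\rangle$ has dropped out, because $\sigma_z$ has no diagonal element in a helicity state. The same fact protects a clean Rashba superconductor against a perpendicular Zeeman field [15]. Here it applies to all orders in the impurity strength.

In the BCS limit we can go further. With $c=n/(2\pi\rho\Delta)$, the equations reduce to

$$
\frac E\Delta=F(u)\equiv u+\frac{c\,q}{q^2-b^2},\qquad q=\frac u{\sqrt{1-u^2}},\qquad \mathcal N(E)=\rho\,\mathrm{Im}\,q. \tag{14}
$$

This has the form of Shiba's equation for randomly oriented spins without spin-orbit coupling [2]. It now holds for every $\alpha>0$ and every perpendicular polarization, and $\alpha$ enters only through $\rho$ and $b$. Its consequences are derived in Appendix D. The word "gap" refers from here on to the limiting density of states.

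First, a gap around zero energy exists if and only if $n<n_c$, where

$$
n_c=2\pi\rho\Delta\,b^2,\qquad E_g=\Delta\max_{0\le u<E_0/\Delta}F(u). \tag{15}
$$

Here $E_g$ is the gap edge.

Second, for $n>n_c$ the density of states is analytic and even near zero energy:

$$
\mathcal N(E)=\rho\big[y+O(E^2/\Delta^2)\big],\qquad y^2+b^2=c\sqrt{1-y^2},\quad 0<y<1. \tag{16}
$$

The linear term of Ref. [7] is absent.

Third, consider fully polarized impurities, $\mathbf s_i=\hat{\mathbf z}$. This is the natural case for identical spin-selective scatterers in a cold gas. At $\alpha=0$ the two spin sectors decouple and obey

$$
\frac E\Delta=u_\pm+\frac c{q(u_\pm)\mp b}. \tag{17}
$$

The gap then closes at $n_c^{(0)}=2\pi\rho\Delta c_0$, where $c_0=\max_{0\le u<1}u\,[\,|b|-q(u)]$. Since $q(u)>u$ for $0<u<1$, we have both $c_0<b^2/4$ and $c_0<|b|$ when $b\neq0$. At equal $\rho$, $\Delta$ and $b\ne0$, therefore,

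$$
\frac{n_c}{n_c^{(0)}}>\max(4,|b|). \tag{18}
$$

The bound is asymptotically sharp at both ends. Taking $u=|b|/2$ shows this for $b\to0$, and taking $u$ close to 1 shows it for weak impurities, $|b|\to\infty$.

For $\mu>0$, $\rho$ is independent of $\alpha$ and $b$ is continuous at $\alpha=0$. The enhancement thus occurs at an arbitrarily small fixed Rashba coupling once $\Delta\to0$. Spin-orbit coupling protects the gap against polarized impurities.

## IV. Conclusions

A Rashba superfluid with a Fermi surface has exactly one bound level per magnetic point impurity, in every finite configuration. At finite concentration the self-consistent t-matrix equations are exact in the BCS limit and across the crossover at strong spin-orbit coupling. In both regimes Rashba coupling removes the dependence of the spectrum on the perpendicular polarization. In the BCS limit this raises the critical concentration of polarized impurities more than fourfold.

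These results concern classical spins and a given uniform order parameter. They do not describe the tails produced by rare configurations [16], whose relative weight vanishes in our limits. In regime (B) we have obtained the equations for the spectrum but have not mapped the boundary of the gapless phase.

## Appendix

### A. Lower bound in Theorem 1

For $\kappa>0$ define the $4N\times4N$ matrices

$$
Q=B^\dagger(h\tau_z-i\kappa)^{-1}B,\qquad \Gamma_0=B^\dagger(h^2+\kappa^2)^{-1}B,\qquad \Gamma=B^\dagger(D^2+\kappa^2)^{-1}B.
$$

The zeros of $\xi_\pm(k)$ are simple, so $\|Q\|=O(|\ln\kappa|)$.

Keep only the lower band near the circle $k_0=v+\alpha$. This bounds $\kappa\Gamma_0$ from below by a matrix that converges, as $\kappa\to0$, to the quadratic form

$$
\frac{k_0}{2v}\oint\frac{d\varphi}{2\pi}\,\big|P_-(\varphi)(Bc)(k_0,\varphi)\big|^2 . \tag{A1}
$$

Here $P_-$ projects on the spinor $(1,-e^{-i\varphi})/\sqrt2$. This form is the many-impurity analogue of the averaged projector of Ref. [9].

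We show that (A1) is positive definite. Suppose it vanishes, and let $(a_j,a_j')$ be the spin components of either Nambu component of $c_j$. Put $\zeta=e^{i\varphi}$ and represent $\mathbf x_j$ by the complex number $\chi_j$. Then

$$
\sum_j(a_j-\zeta a'_j)\exp\Big[-\frac{ik_0}2\big(\bar\chi_j\zeta+\chi_j/\zeta\big)\Big]=0
$$

on the unit circle, and hence for all $\zeta\ne0$. Choose $\vartheta$ so that the numbers $\mathrm{Im}(\bar\chi_je^{i\vartheta})$ are distinct, and let $\zeta=re^{i\vartheta}$ with $r\to\infty$. The nonzero term with the largest growth rate cannot be cancelled. So $c=0$, and it follows that $\|\Gamma_0^{-1}\|=O(\kappa)$.

The resolvent identity reads $(D-i\kappa)^{-1}B(1+VQ)=(h\tau_z-i\kappa)^{-1}B$. It gives $(1+VQ)^\dagger\Gamma(1+VQ)=\Gamma_0$, so $\Gamma$ is invertible and

$$
\Gamma^{-1}=(1+VQ)\Gamma_0^{-1}(1+VQ)^\dagger=O(\kappa\ln^2\kappa).
$$

Set $\psi_c=(D^2+\kappa^2)^{-1}B\Gamma^{-1}c$. Then $B^\dagger\psi_c=c$, and Eq. (4) gives

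$$
\langle\psi_c,(H^2-\Delta^2)\psi_c\rangle\le c^\dagger(\Gamma^{-1}+2\Delta S)c.
$$

For small $\kappa$ this is negative definite on the $2N$-dimensional negative subspace of $S$. The min-max principle gives at least $2N$ subgap eigenvalues, and particle-hole symmetry pairs them. ∎

### B. Proof of Theorem 2

The spanning-tree estimate in step 2 follows the method of the rigorous derivations of the linear Boltzmann equation [17,18]. The remainder is controlled by a rank argument in step 3.

**1. Propagator bounds.** Put $z=i\eta$ with $\eta/\Delta\ge1$ fixed, and define

$$
Y_\eta=Y(\eta),\qquad \epsilon=\eta Y_\eta,\qquad \theta=n/\epsilon,\qquad \ell=\ln(1/\epsilon).
$$

In (A), $Y_\eta\to\pi\rho$. In (B), $Y_\eta\simeq\mathrm{Im}\,\alpha/[2(-2\mu-\alpha^2-2i\eta)^{1/2}]$. In both cases $\epsilon\to0$, while $\theta$ tends to a constant that is arbitrarily small for large $\eta/\Delta$. Below, $C$ denotes absolute constants. Bounds on averages are understood as upper limits for $L\to\infty$ followed by $\Delta\to0$.

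Let $G_0=(z-H_0)^{-1}$ and $G=(z-H)^{-1}$. Define $W(k)=Y_\eta^{-1}\max_s(\xi_s^2+\eta^2)^{-1/2}$ for $k<\Lambda$, and $W=0$ otherwise. Then

$$
\|G_0(\mathbf k)\|\le Y_\eta W,\qquad W\le\frac1\epsilon,\qquad \int_kW^2\le\frac2\epsilon,\qquad \int_0^\Lambda W\,dk=O(\ell). \tag{B1}
$$

The third bound follows from the definition of $Y$. The fourth follows from the simple zeros of $\xi_s$ in (A), and from rescaling $k-\alpha$ by $\sqrt\Delta$ in (B).

The Bessel bound $|J_0(x)|\le x^{-1/2}$ shows that the Fourier transform obeys $|\hat W(r)|=O(\ell r^{-1/2})$. Also $\int|\hat W|^2d^2r\le2/\epsilon$. Splitting the next integral at $r=1/\epsilon$ gives

$$
\sup_{\mathbf p}\int_k\int_{k'}W(\mathbf k)W(\mathbf k')W(\mathbf p\pm\mathbf k\pm\mathbf k')\le\int|\hat W|^3d^2r=O(\ell^3\epsilon^{-1/2}). \tag{B2}
$$

By Eq. (5), $-\mathrm{Im}\,g_0=\eta Y(\kappa)/\kappa\ge Y_\eta/2$, because $\kappa^2\le2\eta^2$. The bare t-matrix $t=(1-Vg_0)^{-1}V$ vanishes off the range of $V$. On that range it is the inverse of the restriction of $V^{-1}-g_0$. Hence $\|t\|\le2/Y_\eta$ for all $U$ and $J$.

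**2. Diagrams.** A *line* is a matrix

$$
K_{ij}=(1-\delta_{ij})\int_kA(\mathbf k)e^{i\mathbf k\cdot(\mathbf x_i-\mathbf x_j)},
$$

with $A$ piecewise continuous and $\|A\|\le W$. A *vertex factor* is a block-diagonal matrix of norm at most $C$ whose $i$th block depends only on $\mathbf s_i$. Consider

$$
N^{-1}\mathbb E\,\mathrm{Tr}(a_1K_1\cdots a_pK_p), \tag{B3}
$$

with vertex factors $a_j$ and lines $K_j$.

Group the sequences of impurity labels by the partition that records which labels coincide. A partition with $r$ blocks defines a closed walk with $p$ edges on $r$ vertices, with no edge from a vertex to itself. Averaging over positions conserves momentum at every vertex. As $L\to\infty$, the contribution becomes $n^{r-1}$ times an integral over the momenta of the $p-r+1$ edges outside a spanning tree.

If the partition is *crossing*, the walk visits two vertices in the order $i,j,i,j$. Choose an edge on the tree path from $i$ to $j$. The walk crosses the cut defined by that edge at least four times, so its momentum is a signed sum of at least three integration momenta. Apply (B2) to two of them, bound the other $r-2$ tree edges by $1/\epsilon$, and integrate the remaining momenta using (B1). The result is $O(\theta^{r-1}\ell^{p+2}\epsilon^{1/2})$, which vanishes at fixed $p$.

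If the partition is *noncrossing*, take the closest pair of visits to the same vertex. The vertices between them are visited only once, so this stretch is a cycle attached at one point. Removing such cycles in turn decomposes the graph into cycles of lengths $l\ge2$, each carrying a single momentum. They satisfy $\sum l=p$ and $\sum(l-1)=r-1$, so $r-1\ge p/2$. Since $\int_kW^l\le2\epsilon^{1-l}$, the contribution is at most $C^p\theta^{r-1}$.

There are at most $4^p$ noncrossing partitions. For $\theta\le1$, the average (B3) is therefore bounded by $(C\sqrt\theta)^p$.

**3. Remainder.** Let $K$ be the off-diagonal part of $B^\dagger G_0B/Y_\eta$, and put $\hat t=Y_\eta\bigoplus_it_i$. Define

$$
\mathcal L=\sqrt{\eta/Y_\eta}\,G_0B,\qquad \mathcal R=\sqrt{\eta/Y_\eta}\,B^\dagger G_0,\qquad \mathcal T=Y_\eta(V+VB^\dagger GBV).
$$

The resolvent identity gives

$$
\eta(G-G_0)=\mathcal{LTR},\qquad \mathcal T=\hat t+\hat tK\mathcal T .
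$$

The operator $\mathcal{LTR}$ has norm at most 2 and rank at most $4N$. Iterating the second equation,

$$
\mathcal T=P+R\,\mathcal T,\qquad P=\sum_{j<p}(\hat tK)^j\hat t,\qquad R=(\hat tK)^p .
$$

We use the norms $\|Z\|_m=(N^{-1}\mathbb E\,\mathrm{Tr}|Z|^m)^{1/m}$, which obey Hölder's inequality. Step 2 gives $\|K\|_m\le C\sqrt\theta$ for every even $m$, with $C$ independent of $m$. For small $\theta$, therefore, $\|R\|_2\le2^{-p}$ and $\|P\|_4\le C$.

The matrices $\mathcal L^\dagger\mathcal L$, $\mathcal{RR}^\dagger$ and $\mathcal{RL}$ have momentum kernels bounded by $\epsilon W^2\le W$. Each is a line plus a block-diagonal matrix of norm at most 2. In particular $\|\mathcal L\|_8,\|\mathcal R\|_8\le C$.

Split $R=R_1+R_2$ according to whether its singular values are at most $1/2$ or larger. Then $N^{-1}\mathbb E\,\mathrm{rank}\,R_2\le4\|R\|_2^2$, and

$$
\mathcal{LTR}=\mathcal LP\mathcal R+Z_1+Z_2,
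$$

$$
Z_1=\mathcal L(1-R_1)^{-1}R_1P\mathcal R,\qquad Z_2=\mathcal L(1-R_1)^{-1}R_2\mathcal{TR}.
$$

Hölder's inequality gives

$$
\|Z_1\|_1\le2\|\mathcal L\|_8\|R\|_2\|P\|_4\|\mathcal R\|_8\le C2^{-p}.
$$

Writing $Z_2=\mathcal{LTR}-\mathcal L(1-R_1)^{-1}P\mathcal R$, we also get

$$
\|Z_2\|_2\le4+2\|\mathcal L\|_8\|P\|_4\|\mathcal R\|_8\le C.
$$

Since $\mathrm{rank}\,Z_2\le\mathrm{rank}\,R_2$, the Cauchy-Schwarz inequality yields $\|Z_2\|_1\le2\|R\|_2\|Z_2\|_2\le C2^{-p}$.

Thus $\eta N^{-1}\mathbb E\,\mathrm{Tr}(G-G_0)$ differs from $N^{-1}\mathbb E\,\mathrm{Tr}(P\mathcal{RL})$ by at most $C2^{-p}$. Apart from a term without lines, the latter is a finite sum of averages (B3). Only noncrossing partitions survive in it. Their series converges absolutely, so we may now let $p\to\infty$.

**4. Summation.** Let $\bar G(\mathbf k)$ be $G_0$ plus all noncrossing contributions to the averaged propagator, and let $\delta g=\int_k(\bar G-G_0)$. Decompose each scattering sequence at the visits to its first impurity.

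Between two successive visits lies a nonempty noncrossing sequence with its own labels, and these sum to $\delta g$. After the last visit comes an arbitrary noncrossing sequence with new labels. Hence

$$
\bar G=G_0+G_0\Sigma\bar G,\qquad
\Sigma=n\Big\langle\sum_{j\ge0}(t\,\delta g)^jt\Big\rangle=n\big\langle[1-V(g_0+\delta g)]^{-1}V\big\rangle .
$$

This is Eq. (10). The rearrangement is allowed because the estimates of step 2 involve only norms. They bound the sum of the norms of all terms of $\Sigma$ by $(2+C\theta)n/Y_\eta\le4\theta\eta$. Since $n/\eta=\theta Y_\eta$, step 3 gives Eq. (11).

On the ball $\|\Sigma\|\le\eta/16$, Eq. (B1) gives $\|\bar G\|\le2Y_\eta W$ and $\|\delta g\|\le Y_\eta/4$. The dressed t-matrix then has norm at most $4/Y_\eta$. The map defined by Eq. (10) takes values in $\|\Sigma\|\le4\theta\eta$ and has Lipschitz constant at most $128\theta$. For small $\theta$ it is a contraction, which proves uniqueness.

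**5. The limit.** Let $\alpha>0$. On the relevant circles the other helicity is separated by $2\alpha k\gg\Delta$. By block inversion, $\Sigma=O(\Delta)$ may be replaced by its diagonal part $\Sigma_a(\varphi)=\mathrm{tr}_\sigma(P_a\Sigma)$, where $P_a$ is the helicity projector on circle $a$. In (A),

$$
\delta g\to\sum_a\frac{k_a}{2\pi v}\oint\frac{d\varphi}{2\pi}P_a\int d\xi\left[\frac1{z-\xi\tau_z-\Delta\tau_x-\Sigma_a}-\frac1{z-\xi\tau_z-\Delta\tau_x}\right], \tag{B4}
$$

where $k_a$ are the Fermi radii. In (B), with $x=k-\alpha$,

$$
g=\frac\alpha{2\pi}\oint\frac{d\varphi}{2\pi}P_-\int\frac{dx}{z-(x^2/2-\mu-\alpha^2/2)\tau_z-\Delta\tau_x-\Sigma_-}+o(\Delta^{-1/2}). \tag{B5}
$$

After rescaling, dominated convergence applies with the majorants $2\|\Sigma\|/(\xi^2+\eta^2)$ and $2(\xi^2+\eta^2)^{-1/2}$, respectively. A circle of zero radius, which occurs at $\mu=0$, contributes $O(\Delta\ell)$. For $\alpha=0$, Eq. (B4) is replaced by $\rho$ times the $\xi$ integral with the full $\Sigma$.

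In units of $\Delta$ the uniform contractions of step 4 thus converge pointwise, and so their fixed points converge. Hence $M(\Delta w)/Y(\Delta)$ converges on a half-line of the imaginary axis.

These functions map the upper half-plane to itself. By Vitali's theorem they converge throughout it. For such functions pointwise convergence implies convergence of the representing measures against continuous functions of compact support. ∎

### C. Derivation of Eqs. (12)–(14) and (17)

Consider self-energies $\Sigma=\bar\Sigma+\Sigma'\sigma_z$, with $\bar\Sigma$ and $\Sigma'$ in the span of $1,\tau_x,\tau_z$. Since $\mathrm{tr}_\sigma(P_a\sigma_z)=0$, we have $\Sigma_a=\bar\Sigma$, and the angular average of $P_a$ is $1/2$.

In (B4) the $\tau_z$ component of $\bar\Sigma$ is removed by shifting the contour. No pole is crossed, because $\|\bar\Sigma\|\le\eta/16$. In (B5) we use $\int dx/(x^2/2+\lambda)=2\pi/\sqrt{2\lambda}$. In both cases $g$ takes the form (5), with $X$ and $Y$ given by Eq. (13).

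The new self-energy is then

$$
\frac n2(T_++T_-)+\frac n2\langle s_z\rangle\sigma_z(T_+-T_-),
$$

which lies in the same class. The fixed point therefore lies in this class, which proves Eq. (12).

By Eq. (7), the coefficients of $1$ and $\tau_x$ in $T_\pm$ satisfy

$$
fT_\pm^{(0)}+qT_\pm^{(x)}=\frac f{2Y(q\mp b)}.
$$

Inserting Eq. (12) into the identity $f\tilde z=q\tilde\Delta$ gives

$$
fz=q\Delta+\frac{nf}{2Y}\,\frac{q}{q^2-b^2}.
$$

Here $f\ne0$, since otherwise $q=0$, contradicting $f^2=1+q^2$. Setting $u=q/f$ gives Eq. (14) in case (A). The sign of the root is fixed by $q\to i$ and $u\sim i\eta/\Delta$ as $\eta/\Delta\to\infty$.

For $\alpha=0$ and $\mathbf s_i=\hat{\mathbf z}$, Appendix B applies to each $\sigma_z$ sector separately, with $\Sigma=nT_\pm$. The same calculation gives Eq. (17).

### D. Gap and low-energy density of states

Equations (14) and (17) both have the form $w=F(u)=u+c\,\Phi(q(u))$. The function $\Phi$ is $1/(q-b)$, $1/(q+b)$, or their mean.

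By Theorem 2, $q$ continues to a function of $w$ that preserves the upper half-plane. So does $u=w-c\Phi(q)$, and the equations persist under continuation. For fixed $w$, the map $u\mapsto w-c\Phi(q(u))$ sends the upper half-plane into $\mathrm{Im}\,u\ge\mathrm{Im}\,w$. By the Schwarz lemma it has only one fixed point there.

We use the following criterion, known from random matrix theory [19]. *A real $w_0$ lies in a gap if and only if $F(u_0)=w_0$ and $F'(u_0)>0$ for some $u_0\in(-1,1)$.*

If such a $u_0$ exists, the local inverse of $F$ preserves the upper half-plane. By uniqueness it is the physical solution, and $q$ is real near $w_0$. Conversely, in a gap $q$ is real and analytic. Then so is $u$, with $u^2=q^2/(1+q^2)<1$ and $u'>0$, and $F'u'=1$ gives $F'>0$.

For Eq. (14), particle-hole symmetry forces $u_0=0$ in a gap at $w_0=0$. The condition is then $F'(0)=1-c/b^2>0$, and there is no gap if $b=0$. The function $F$ is odd, and it is concave on $[0,E_0/\Delta)$. The gap extends to its maximum, where $F'=0$ and $u(w)$ ceases to be analytic. This proves Eq. (15).

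For $c>b^2$, the equation for $y$ in (16) has a unique root in $(0,1)$. The value $q=iy$ solves Eq. (14) at $w=0$ with $\mathrm{Im}\,u>0$. At that point

$$
\frac{dw}{dq}=\frac1{\sqrt{1-y^2}}\left[\frac1{1-y^2}+\frac{y^2-b^2}{y^2+b^2}\right]>0.
$$

The local inverse is analytic and, by uniqueness, physical. Since $\mathcal N(E)$ is even, Eq. (16) follows.

In Eq. (17) the two sectors are mirror images, so it suffices to take $\Phi=1/(q-|b|)$. With $\gamma(u)=u[\,|b|-q(u)]$,

$$
F(u)=\frac{\gamma(u)-c}{|b|-q(u)}.
$$

A zero of $F$ requires $0<u<E_0/\Delta$, and there $F'$ has the sign of $\gamma'$. On this interval $\gamma$ is strictly concave and vanishes at both ends. A zero with $F'>0$ therefore exists exactly when $c<\max\gamma=c_0$. ∎

## References

[1] L. Yu, Acta Phys. Sin. **21**, 75 (1965).

[2] H. Shiba, Prog. Theor. Phys. **40**, 435 (1968).

[3] A. I. Rusinov, JETP Lett. **9**, 85 (1969).

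[4] A. A. Abrikosov and L. P. Gor'kov, Sov. Phys. JETP **12**, 1243 (1961).

[5] E. Vernier, D. Pekker, M. W. Zwierlein, and E. Demler, Phys. Rev. A **83**, 033619 (2011).

[6] Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).

[7] Z. Yan, X. Yang, L. Sun, and S. Wan, arXiv:1204.0571.

[8] Y. Kim, J. Zhang, E. Rossi, and R. M. Lutchyn, Phys. Rev. Lett. **114**, 236804 (2015).

[9] R.-X. Zhang, arXiv:2609.31920.

[10] Ya. V. Fominov, M. Houzet, and L. I. Glazman, Phys. Rev. B **84**, 224517 (2011).

[11] D. Persson, O. Shevtsov, T. Löfwander, and M. Fogelström, arXiv:1509.04476.

[12] J. Hutchinson and J. Maciejko, arXiv:1808.00099.

[13] A. G. Galstyan and M. E. Raikh, arXiv:cond-mat/9712328.

[14] W. Kirsch, B. Metzger, and P. Müller, J. Stat. Phys. **143**, 1035 (2011).

[15] P. A. Frigeri, D. F. Agterberg, A. Koga, and M. Sigrist, Phys. Rev. Lett. **92**, 097001 (2004).

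[16] A. V. Balatsky and S. A. Trugman, Phys. Rev. Lett. **79**, 3767 (1997); A. Lamacraft and B. D. Simons, Phys. Rev. Lett. **85**, 4783 (2000).

[17] L. Erdős and H.-T. Yau, Commun. Pure Appl. Math. **53**, 667 (2000).

[18] D. Eng and L. Erdős, Rev. Math. Phys. **17**, 669 (2005).

[19] J. W. Silverstein and S.-I. Choi, J. Multivariate Anal. **54**, 295 (1995).
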